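\documentclass[aps,prl,twocolumn,groupedaddress]{revtex4}
\usepackage{amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{{\cal F}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title{On the divergence rate of the forecasting complexity, and on the memory needed to forecast a random walk in random scenery}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For processes with infinite forecasting complexity, Grassberger [arXiv:2401.03279] proposed to study the
exponent $\alpha$ in $C\sim\delta^{-\alpha}$, where $C$ is the memory of a forecaster whose entropy estimate is
too large by $\delta$. This law was stated as an expectation, and $\alpha$ was not evaluated for any process.
We prove that (i) if the errors of Markov approximations of order $n$ decay as $n^{-\kappa}$, then
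$\max(0,1/\kappa-1)\leq\alpha\leq 1/\kappa$, and {\it every} such pair $(\kappa,\alpha)$ is realized by a
stationary ergodic process over a fixed finite alphabet; (ii) for processes which re-read independent random
colours, the trade-off between $C$ and $\delta$ is given, apart from the cost of storing addresses, by an optimal
stopping problem for a single colour; (iii) for a random walk on $\mathbb{Z}$ in a random scenery of entropy $b$
per site, $C=b^2/\delta+O(\ln(1/\delta))$; (iv) on $\mathbb{Z}^2$ there is no power law, and $C$ is asymptotic to
$\delta\, e^{\pi b/\delta}/(8e^{2\gamma_E})$, with $\gamma_E$ Euler's constant; and (v) on $\mathbb{Z}^d$ with
$d\geq 3$, $\alpha=2/(d-2)$. All lower bounds hold for arbitrary forecasters, and all upper bounds are attained
by explicit finite automata. These examples also show that the ambiguity rate can be maximal when $\alpha$ is infinite.
\end{abstract}
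\maketitle

The forecasting complexity (FC), also called statistical complexity, is the average amount of information
which must be kept in memory for an optimal forecast \cite{Grass86,Young}. It can be computed for some
non-trivial models \cite{Zambella}, but very often it is infinite, and one then wants to know how it diverges.
For hidden Markov models (HMMs), Jurgens and Crutchfield used a dimension and an `ambiguity rate' for this
purpose \cite{Jurgens2,Jurgens3}. In his critique of these papers, Grassberger \cite{Comment} suggested a measure
which applies to any stationary ergodic process. One accepts forecasts whose entropy $h_C$ exceeds the true
entropy $h$ by $\delta$, and asks whether the necessary memory grows as $\delta^{-\alpha}$. He called $\alpha$
the `FC divergence rate'.

The growth laws known to us are much slower than this. Marzen and Crutchfield \cite{Marzen} gave upper bounds
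of order $\ln(1/\delta)$ for HMMs, and left open what happens for processes with infinite excess entropy.
Feng and Meng \cite{Feng} proved that this order is exact for non-degenerate positive HMMs with two states.
For linear processes with algebraically decaying memory, Song \cite{Song} showed that the number of modes
needed by a linear forecaster is of order $\ln^2(1/\delta)$. Mutual information between past and future gives
lower bounds on the memory \cite{Grass86,Chen}, but we shall see that these can miss even the exponent.
In the following we determine which values of $\alpha$ are possible, and we compute the memory for a classical
family of processes.

To be precise, let $X_t$, $t\in\mathbb{Z}$, be a stationary process over a finite alphabet. We use natural
logarithms, and write $X_s^t=X_s\ldots X_t$. As required in \cite{Comment}, a forecaster has a start node and
sees only finite histories. Its state $S_t$ lies in a countable set, $S_0$ is fixed, and $S_{t+1}$ is computed
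from $S_t$ and $X_{t+1}$. In state $S_t$ it issues a probability distribution $q(\cdot|S_t)$ for the next symbol.
Its entropy estimate and its complexity are
\ba
   h_C &=& \limsup_{T\to\infty}\frac{1}{T}\sum_{t<T}\E[-\ln q(X_{t+1}|S_t)], \\
   C &=& \limsup_{T\to\infty}\frac{1}{T}\sum_{t<T}H(S_t).
\ea
Each term in the first sum is at least $H(X_{t+1}|S_t)$. The forward algorithm of any approximating HMM is a
forecaster in this sense. To obtain a property of the process alone, we define
\be
   C(\delta)=\inf\{C:\; h_C\leq h+\delta\},\quad
   \alpha=\lim_{\delta\to0}\frac{\ln[1+C(\delta)]}{\ln(1/\delta)},
\ee
whenever the limit exists. In our lower bounds the forecaster may also use a clock, and fresh random numbers
independent of the process. In our upper bounds it is always a deterministic, time-independent finite automaton
whose state distribution converges. The results therefore hold for every class of forecasters between these two.

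We begin with two elementary bounds. Let $H_n=H(X_1^n)$, and let $\delta_n=H(X_{n+1}|X_1^n)-h$ be the error of
the Markov approximation of order $n$. It decreases to zero, and $H_n=nh+\sum_{k<n}\delta_k$. If $n(\delta)$ is
the smallest $n$ with $\delta_n\leq\delta$, then
\be
   \sum_{n\geq0}\max(0,\delta_n-\delta)\;\leq\; C(\delta)\;\leq\; H_{n(\delta)}.   \label{easy}
\ee
For the upper bound one stores the last $n(\delta)$ symbols, as in \cite{Marzen}. The lower bound extends to
$\delta>0$ the inequality between excess entropy and FC \cite{Grass86}; see also \cite{Chen}. Since $S_{t+k}$
is computed from $S_t$ and $X_{t+1}^{t+k}$, the chain rule gives
\ba
   H_n-H(S_t) &\leq& H(X_{t+1}^{t+n}|S_t) \nonumber\\
              &\leq& \sum_{k<n}H(X_{t+k+1}|S_{t+k}).
\ea
Averaging over $t$ gives $C\geq H_n-nh_C$, and maximizing over $n$ gives Eq.~(\ref{easy}).

If $\delta_n$ decays exponentially, it follows that $\alpha=0$. This covers all finite ergodic HMMs in which any
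two hidden states can reach a common state while emitting the same word \cite{Travers}. If
$\delta_n=n^{-\kappa+o(1)}$ with $0<\kappa<\infty$, then $n(\delta)=\delta^{-1/\kappa+o(1)}$. The left side of
Eq.~(\ref{easy}) is at least $\delta\, n(2\delta)$ and the right side is at most $H_1n(\delta)$, so that
\be
   \max(0,1/\kappa-1)\;\leq\;\alpha\;\leq\;1/\kappa.    \label{range}
\ee
The same holds for the lower and upper limits if $\alpha$ does not exist. To locate $\alpha$ within this
interval one needs a lower bound which follows the stored information through time. We now derive such a bound.

We call $X_t=(Z_t,Y_t)$ a {\it `recall process'} if it has the following structure. The control sequence $Z_t$ is
any stationary process over a finite alphabet, with entropy $h_Z$, and $\F_t$ denotes its history
$\ldots Z_{t-1}Z_t$. Each time $t$ has a pointer $\pi_t$, which is either empty or an earlier time. It is
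determined by $\F_t$, by a rule which commutes with time shifts, and no two times point to the same time.
The pointers thus link the times into chains, which we call sites. Given $Z$, the sites receive independent
colours from a distribution $\nu$ on a finite set, with entropy $b>0$. Finally, $Y_t$ is the colour of the site
containing $t$. Hence $Y_t$ repeats $Y_{\pi_t}$ if the pointer is not empty, and is new otherwise.

Let $\rho$ be the time which points to time $0$, with $\rho=\infty$ if there is none, and let
$\gamma=\Pb(\rho=\infty)$. By stationarity $\Pb(\pi_0=-n)=\Pb(\rho=n)$. A pointer is therefore empty with
probability $\gamma$, and
\be
   h=h_Z+b\gamma,\qquad \delta_n\geq b\,\Pb(n<\rho<\infty).     \label{hrecall}
\ee
The inequality holds because $Y_{n+1}$ is independent of $Y_1^n$, given $Z$, unless $\pi_{n+1}\in[1,n]$.

Suppose now that we store the colour $Y_0$ until it is recalled, or until we discard it at some time $\tau\geq0$.
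The decision to discard may depend on the control symbols seen so far, i.e.\ $\tau$ is an a.s.\ finite stopping
time for $\F_t$. We pay $\lambda$ for each step of storage, and $1$ if the colour is discarded without having been
recalled. The smallest expected cost is
\be
   m(\lambda)=\inf_\tau\Big\{\Pb(\tau<\rho)+\lambda\,\E\min(\tau,\rho)\Big\}.    \label{stop}
\ee
Our main result is that {\it for every recall process, every forecaster and every $\lambda>0$,}
\be
   h_C-h+\lambda C\;\geq\; b\,[m(\lambda)-\gamma].      \label{main}
\ee

This is the best possible bound for a forecaster who gets the control history for free. Such a forecaster can
apply the same rule $\tau$ to the colour seen at each time. A colour of age $n$ is then still present with
probability $\Pb(\min(\tau,\rho)>n)$, so the memory tends to $b\,\E\min(\tau,\rho)$. The colour to be predicted is
missing with limiting probability $\Pb(\tau<\rho)$, so $h_C-h=b[\Pb(\tau<\rho)-\gamma]$. Optimizing $\tau$ gives
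equality in Eq.~(\ref{main}). A real forecaster must in addition store addresses, whose cost we shall estimate in
each example.

Among schemes which store whole items, optimal rules of this kind are familiar from the theory of caches
\cite{Panigrahy,Carrasco}, and decoupling the items by a multiplier $\lambda$ goes back at least to \cite{Whittle}.
The point of Eq.~(\ref{main}) is that $S_t$ may be an {\it arbitrary} function of the past, e.g.\ a set of parity
checks or weighted sums of many colours. That such coding does not help is known for a single request to a fixed
library of independent files \cite{Wang}; see also \cite{Recall} for the recall of a list of values.
Here each observation changes the state, and can also make information usable which was stored earlier in coded
form. We control this with a weighted sum of conditional mutual informations.

The proof has three steps. In the first we distribute the stored information over the sites. Fix the whole
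sequence $Z$, and let $H_Z$ and $I_Z$ denote entropy and mutual information for this fixed $Z$. Number the sites
in the order of their first visits after time $0$. Let $\xi_1,\xi_2,\ldots$ be their colours, and let $N_t$ be
the number of sites visited at times $1,\ldots,t$. Define
\be
   u_t(i)=I_Z(S_t;\xi_i\,|\,\xi_1^{i-1})\in[0,b].
\ee
This depends on $Z$ only through $\F_t$, and it vanishes for $i>N_t$. By the chain rule,
\be
   \E\sum_i u_t(i)=\E\, I_Z(S_t;\xi_1^{N_t})\leq H(S_t).      \label{total}
\ee
Let $j$ be the site visited at time $t+1$, and let $\ell_t=H_Z(\xi_j|S_t)$ be the uncertainty about its colour.
Given $\F_t$, the symbol $Z_{t+1}$ is independent of $S_t$. Conditioning reduces entropy, and so
\be
   H(X_{t+1}|S_t)\geq h_Z+\E\,\ell_t.       \label{loss}
\ee
Just after the observation the forecaster holds the pair $(S_t,\xi_j)$. Put
\be
   u'(i)=I_Z(S_t,\xi_j;\xi_i\,|\,\xi_1^{i-1}),\qquad i\leq N_{t+1}.
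\ee
Then $u'(i)\geq u_t(i)$ for all $i$, and $u'(j)=b$. The new state is computed from this pair, so
$u_{t+1}(i)\leq u'(i)$ by the data processing inequality. The chain rule gives
$\sum_i[u'(i)-u_t(i)]=I_Z(\xi_j;\xi_1^{N_{t+1}}|S_t)=\ell_t$, and therefore
\be
   \sum_{i\neq j}[u'(i)-u_t(i)]=\ell_t-b+u_t(j).       \label{gain}
\ee
Thus whatever is gained about the other sites is paid for by the uncertainty $\ell_t$.

In the second step we give each site a weight, which is its value in the stopping problem. Let $s\leq t$, and
assume that no time up to $t$ points to $s$. Starting from $\phi^s_t\equiv0$, iterate the map which replaces
$\phi^s_t$ by $\max(0,\,\psi^s_t-\lambda)$, where
\be
   \psi^s_t=\E\big[\one_{\pi_{t+1}=s}+\one_{\pi_{t+1}\neq s}\,\phi^s_{t+1}\,\big|\,\F_t\big].
\ee
The iterates increase and stay in $[0,1]$. This is the usual backward induction: the $k$-th iterate of
$\phi^0_0$ has mean $\Pb(\rho\leq\tau)-\lambda\,\E\min(\tau,\rho)$ for a stopping time $\tau\leq k$, which stops
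when the value of the remaining problem is zero. From now on $\phi$ denotes the limit of the iterates.
By monotone convergence and stationarity,
\be
   0\leq\phi^s_t\leq1,\quad \psi^s_t\leq\phi^s_t+\lambda,\quad \E\,\phi^s_s\leq1-m(\lambda).   \label{value}
\ee

In the third step we combine the two. For $i\leq N_t$ let $s(i,t)$ be the last visit to site $i$ up to time $t$.
Write $\phi_t(i)=\phi_t^{s(i,t)}$, and set
\be
   \Phi_t=\sum_{i\leq N_t}\phi_t(i)\,u_t(i).
\ee
We use $u_{t+1}\leq u'$, and bound the weights of the non-negative increments in Eq.~(\ref{gain}) by $1$.
This gives
\ba
   \Phi_{t+1} &\leq& b\,\phi^{t+1}_{t+1}+\sum_{i\neq j}\phi_{t+1}(i)\,u'(i) \nonumber\\
     &\leq& b\,\phi^{t+1}_{t+1}-b+\ell_t \nonumber\\
     && +\sum_{i\leq N_t}u_t(i)\big[\one_{j=i}+\one_{j\neq i}\,\phi_{t+1}(i)\big].
\ea
The event $j=i$ is the same as $\pi_{t+1}=s(i,t)$. By Eq.~(\ref{value}), the last bracket has conditional mean
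at most $\phi_t(i)+\lambda$ given $\F_t$. With Eqs.~(\ref{total}) and (\ref{loss}) we obtain
\ba
   \E\Phi_{t+1}-\E\Phi_t &\leq& H(X_{t+1}|S_t)-h_Z \nonumber\\
                          && +\,\lambda H(S_t)-b\,m(\lambda).
\ea
Since $\Phi_0=0$ and $\Phi_T\geq0$, the right side has a non-negative average over $0\leq t<T$, for every $T$.
Together with $h=h_Z+b\gamma$, this proves Eq.~(\ref{main}).

We apply this first to a random walk in random scenery. The sites of $\mathbb{Z}^d$ carry independent colours
with distribution $\nu$, a simple random walk $W_t$ starts from $W_0=0$, and one observes its step $Z_t$ and the
colour $Y_t$ at $W_t$. This process is stationary and ergodic. For $d=1$ and two equiprobable colours it is the
$T,T^{-1}$ process of ergodic theory \cite{Hollander}, and the growth of the scenery information in long blocks
was studied in \cite{Aaronson}. It is a recall process, in which $\pi_t$ is the previous visit to $W_t$.
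Thus $\rho$ is the first return time and $\gamma$ is the escape probability, which is positive only for $d\geq3$.
The steps in a block reveal all returns within it, so that equality holds in Eq.~(\ref{hrecall}).
The known tails of $\rho$ \cite{Lawler,Doney} show that $\delta_n$ is asymptotic to $b\sqrt{2/(\pi n)}$ for $d=1$
and to $\pi b/\ln n$ for $d=2$, and is of order $n^{1-d/2}$ for $d\geq3$.

{\it For $d=1$ and $0<\delta\leq b/2$, we claim that}
\be
   \frac{b^2}{\delta}\;\leq\; C(\delta)\;\leq\;\frac{b^2}{\delta}+b+2\ln\lceil b/\delta\rceil .   \label{d1}
\ee
{\it For $d=2$ and $\delta\to0$,}
\be
   C(\delta)=\frac{\delta\,e^{\pi b/\delta}}{8\,e^{2\gamma_E}}\,\Big[1+O\big(\delta\ln(1/\delta)\big)\Big].  \label{d2}
\ee
{\it For $d\geq3$ and $\delta\to0$,}
\be
   b\gamma-o(1)\leq\frac{C(\delta)}{(b\gamma^2g/\delta)^{2/(d-2)}}\leq b\gamma+4\ln(2d)+o(1),   \label{d3}
\ee
{\it where $g=d\,\Gamma(d/2-1)/(2\pi^{d/2})$.}

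All three follow from the potential kernel $a(x)$ of the walk. It vanishes at $x=0$, is positive and harmonic
elsewhere, has bounded increments, and equals $1$ at the neighbours of $0$. For $d=1$ it is $|x|$.
For $d=2$ one has
\ba
   && |a(x)-A(|x|)|\leq c/|x|^2, \nonumber\\
   && A(r)=(2\ln r+2\gamma_E+\ln8)/\pi,     \label{kernel}
\ea
for $x\neq0$, with a constant $c$. For $d\geq3$ it is $1/\gamma-G(x)$, where the Green function $G(x)>0$ is
asymptotic to $g|x|^{2-d}$. These facts are in Chap.~4 of \cite{Lawler}. Let $\sigma=\min(\tau,\rho)$ have finite
mean, as we may assume in Eq.~(\ref{stop}). Optional stopping gives
\be
   \E\,a(W_\sigma)=\Pb(\sigma\geq1),\qquad \E|W_\sigma|^2=\E\,\sigma.     \label{wald}
\ee
Now define
\be
   \mu(\lambda)=\min\Big\{1,\;\inf_{x\neq0}\frac{1+\lambda|x|^2}{a(x)}\Big\}.
\ee
Checking the cases $\tau=0$, $1\leq\tau<\rho$ and $\tau\geq\rho$ separately, one finds
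$\one_{\tau<\rho}+\lambda|W_\sigma|^2\geq\mu\,[a(W_\sigma)+\one_{\sigma=0}]$. By Eq.~(\ref{wald}) the right side
has mean $\mu$. Hence $m(\lambda)\geq\mu(\lambda)$, and Eq.~(\ref{main}) yields
\be
   C(\delta)\geq\frac{b\,[\mu(\lambda)-\gamma]-\delta}{\lambda}\qquad\mbox{for all }\lambda>0.   \label{dual}
\ee

For $d=1$ we take $\lambda=(\delta/b)^2\leq1/4$. Then $\mu\geq2\sqrt\lambda$, which gives the lower bound in
Eq.~(\ref{d1}).

For $d=2$ we define $r$ by $A(r)=b/\delta$, so that the leading term in Eq.~(\ref{d2}) is $\delta r^2$.
We write $A=A(r)$ and take $\lambda=1/[(\pi A-1)r^2]$. The inequality $\ln y\leq y-1$ gives
$A(|x|)\leq(A-1/\pi)(1+\lambda|x|^2)$. For $|x|^2\geq r$ the error in Eq.~(\ref{kernel}) is at most $c/r$.
For $0<|x|^2<r$ and large $r$ we have $a(x)\leq A(\sqrt r)+c\leq A-1/\pi$. Thus $\mu\geq1/(A-1/\pi+c/r)$, and
Eq.~(\ref{dual}) becomes
\be
   C(\delta)\geq\delta r^2\,\frac{(1-\pi c/r)(\pi A-1)}{\pi A-1+\pi c/r}=\delta r^2[1-O(1/r)].
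\ee

For $d\geq3$ we define $r$ by $\delta=b\gamma^2g\,r^{2-d}$, and take $\lambda=(d-2)\gamma g\,r^{-d}/2$.
Since $1/a(x)\geq\gamma+\gamma^2G(x)$,
\be
   \frac{1+\lambda|x|^2}{a(x)}-\gamma\;\geq\;\gamma^2G(x)+\gamma\lambda|x|^2.
\ee
On any fixed finite set the right side stays above a positive constant as $\delta\to0$. For large $|x|$ we may
replace $G$ by its asymptotic form, and the resulting function of $|x|$ is minimal at $|x|=r$. Therefore
$b(\mu-\gamma)\geq[1-o(1)](\delta+b\gamma\lambda r^2)$. As $b\gamma\lambda r^2=(d-2)\delta/2$, Eq.~(\ref{dual})
gives $C(\delta)\geq[1-o(1)]\,b\gamma r^2$, which is the lower bound in Eq.~(\ref{d3}).

For the upper bounds we use one automaton in all dimensions. It forgets a site as soon as the walker is at
distance $R>1$ or more from it. Let $B=\{x:|x|<R\}$. The state is the set $K\subset B$ of remembered sites,
relative to the walker, together with their colours. After each step the set is shifted, the points outside $B$
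are deleted, and the origin is inserted with the observed colour. The forecast for the step is uniform.
The forecast for the colour is the stored one if there is one, and $\nu$ otherwise. This is the rule in which
$\tau$ is the exit time from $B$. With $p=\Pb(\tau<\rho)$, we have in the limit $t\to\infty$
\be
   h_C-h=b(p-\gamma),\qquad C=b\,\E|K|+H(K),
\ee
and $\E|K|=\E\,\sigma$. On the event $\tau<\rho$ we have $R\leq|W_\sigma|<R+1$, and otherwise $W_\sigma=0$.
So Eq.~(\ref{wald}) gives
\be
   1/p\geq\min_{R\leq|x|<R+1}a(x),\qquad \E|K|\leq p\,(R+1)^2.    \label{ball}
\ee
It remains to bound the address entropy $H(K)$. Let $\tilde W$ be the walk seen backwards in time from the
present position, which is again a simple random walk started at $0$. Then $x\in K$ if and only if $\tilde W$ hits
$x$ before it is outside $x+B$.

For $d=1$ we take $R=\lceil b/\delta\rceil$. Here $|W_\sigma|$ is $0$ or $R$, so Eq.~(\ref{wald}) gives exactly
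$p=1/R$ and $\E|K|=R$. The set $K$ is an interval containing $0$, whence $H(K)\leq2\ln R$. This proves
Eq.~(\ref{d1}).

For $d\geq3$, Eq.~(\ref{ball}) shows that some $R=[1+o(1)]r$ gives $b(p-\gamma)\leq\delta$ and
$\E|K|\leq[1+o(1)]\gamma r^2$. The set $K$ is determined by $\tilde W$ up to its exit from the ball of radius $2R$.
The entropy of this stopped path is $\ln(2d)$ times its mean length, and the mean length is at most $(2R+1)^2$.
This proves Eq.~(\ref{d3}).

For $d=2$ we take $R=r+1$. For large $r$, Eqs.~(\ref{kernel}) and (\ref{ball}) give $bp\leq\delta$ and
$b\,\E|K|\leq\delta(r+2)^2$. The crude estimate of $H(K)$ just used would exceed this by a factor of order
$\ln R$, so we use instead that $K$ has a short boundary (for the full range of a walk, this is the mechanism
behind the bounds of \cite{Benjamini}). Fix a unit lattice vector $e$, and suppose that $x\in K$ but
$x+e\notin K$. Then $\tilde W$ is outside $x+e+B$ before it hits $x+e$.

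If this happens after it hits $x$, then a walk started next to the centre of a ball has left the ball before
hitting the centre. By the strong Markov property this case has probability at most $p\,\Pb(x\in K)$.
If it happens before, then a walk started at distance at least $R-1$ from $x$ has hit $x$ before leaving $x+B$.
For a start at relative position $y\in B$, optional stopping for $a$ bounds the probability of this by
$1-a(y)/\max_{R\leq|z|<R+1}a(z)$, which is $O(1/R)$ by Eq.~(\ref{kernel}). Summing over $x\in B$, the mean number
of such points $x$ is at most
\be
   p\,\E|K|+O(R)=O(R^2/\ln^2R).
\ee
As $K$ is finite, there are equally many points with $x\notin K$ and $x+e\in K$. The two kinds of points together
determine $K$, and they lie in a fixed set of size of order $R^2$. They are thus described by that many binary
variables, whose average mean is $O(1/\ln^2R)$. Subadditivity and concavity of the entropy give
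$H(K)=O(R^2\ln\ln R/\ln^2R)$. Since $\ln R$ is of order $1/\delta$, this proves Eq.~(\ref{d2}).

The walks in one and in three dimensions both have $\kappa=1/2$, but they have $\alpha=1$ and $\alpha=2$.
They sit at the two ends of the interval (\ref{range}). The lower bound of Eq.~(\ref{easy}) is too small by a
factor $2/\pi$ for $d=1$, and has the wrong exponent for $d=3$. For $d\geq5$ it stays bounded, because the excess
entropy $\sum_n\delta_n$ is finite, although $C(\delta)$ diverges as a power. For $d=2$ the expected power law
fails, and $\alpha=\infty$.

We next show that Eq.~(\ref{range}) is the {\it only} relation between the two exponents. {\it For every
$\kappa>0$ and every $\alpha$ satisfying Eq.~(\ref{range}), there is a stationary ergodic process over $32$
letters with $\delta_n=n^{-\kappa+o(1)}$ and $C(\delta)=\delta^{-\alpha+o(1)}$.} The construction superposes
delayed copies on all scales. A source with a single delay is studied in \cite{Feng}, and the repetition of random
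facts is used in \cite{Debowski} to produce power laws in block entropies.

Put $\theta=1-\kappa\alpha$, so that $0\leq\theta\leq\min(1,\kappa)$. Let $Z_t=(U_t,V_t,V'_t)$ consist of three
independent i.i.d.\ sequences. The letter $U_t$ is uniform on $\{0,1,\#,*\}$. The bits $V_t$ and $V'_t$ equal $1$
with probabilities $2^{-\theta}$ and $2^{-(\kappa-\theta)}$. For $j\geq1$, call $t$ a $j$-write if the sequence
$U$ up to time $t$ ends with $\#$ followed by the binary expansion of $j$, and the last $j$ bits $V$ are all $1$.
Define a $j$-read in the same way, with $*$ and $V'$. For a given $t$ all these events exclude each other, and
those of level $j$ depend only on $Z_{t-j}^t$. Their probabilities are
\be
   w_j=c_j\,2^{-\theta j},\qquad v_j=c_j\,2^{-(\kappa-\theta)j},
\ee
with $c_j=4^{-\lfloor\log_2j\rfloor-2}$, which is of order $j^{-2}$. Let $\pi_t=t-2^{j+1}$ if $t$ is a $j$-read
and $t-2^{j+1}$ is a $j$-write, and let all other pointers be empty. The colours are fair bits. This is a recall
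process, with
\be
   \Pb(\rho=2^{j+1})=w_jv_j=2^{-\kappa j+o(j)}.
\ee
Each site contains at most two times. The process is therefore a shift-invariant function of an i.i.d.\ sequence
(of the $Z_t$, and one fair bit per time), and hence ergodic.

For the lower bound on $C(\delta)$, suppose that time $0$ is a $j$-write. Whether time $2^{j+1}$ is a $j$-read is
independent of $\F_{2^j}$, because $2^j>j$. If $\tau<2^j$, the event $\tau<\rho<\infty$ thus has conditional
probability $v_j$. Otherwise $\min(\tau,\rho)\geq2^j$. Since $\Pb(\tau<\rho)=\gamma+\Pb(\tau<\rho<\infty)$, we get
\be
   m(\lambda)-\gamma\geq w_j\min(v_j,\lambda2^j).
\ee
Take the largest $j$ with $bw_jv_j\geq2\delta$, and $\lambda=v_j2^{-j}$. Then $2^j=\delta^{-1/\kappa+o(1)}$, and
Eq.~(\ref{main}) gives
\be
   C(\delta)\geq b\,w_j2^{j-1}=\delta^{-(1-\theta)/\kappa+o(1)}=\delta^{-\alpha+o(1)}.
\ee

For the upper bound, choose a cutoff $k$. The automaton stores the last $k+1$ control symbols, and for each
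$j\leq k$ a shift register of $2^{j+1}$ cells. The cell of age $n$ contains $Y_{t-n}$ if $t-n$ was a $j$-write,
and is blank otherwise. Its entropy is $O(jw_j)$. After a finite transient, this automaton predicts all recalls
of level at most $k$ with certainty, and it uses $\nu$ for all other colours. Hence
\ba
   h_C-h &=& b\sum_{j>k}w_jv_j=2^{-\kappa k+o(k)}, \\
   C &\leq& O(k)+\sum_{j\leq k}O(j2^jw_j)=2^{(1-\theta)k+o(k)},
\ea
which gives $C(\delta)\leq\delta^{-\alpha+o(1)}$. Its forecasts depend only on the last $2^{k+1}+k$ symbols, so
that also $\delta_n\leq n^{-\kappa+o(1)}$. The reverse inequality follows from Eq.~(\ref{hrecall}). This completes
the proof.

Finally, we compare $\alpha$ with the ambiguity rate $h_a$ of \cite{Jurgens3}. Following the reading in
\cite{Comment}, we take $h-h_a$ to be the rate at which the entropy of the exact causal state grows with the
length $t$ of the observed history. For the walk in random scenery, the coloured set of visited sites, seen from
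the walker, suffices for exact forecasts. Its mean size is $\sum_{n<t}\Pb(\rho>n)$. For $d\leq2$ this is $o(t)$.
So is the entropy of its shape, which is at most $2\ln t$ for $d=1$ and $O(t/\ln^2t)$ for $d=2$ \cite{Benjamini}.
Thus $h_a=h$. For $d\geq3$, two histories with equal steps and different colours are different causal states,
as one sees by walking to a nearest site where they differ. Hence $h-h_a\geq b\gamma>0$. The ambiguity rate
therefore detects no growth of memory just in the two cases $\alpha=1$ and $\alpha=\infty$, while it detects linear
growth for large $d$, where $\alpha$ is arbitrarily small.

For $d\geq3$ we have determined the exponent, but the amplitude only up to the factor $1+4\ln(2d)/(b\gamma)$,
which tends to $1$ as $b\to\infty$. Finding it at fixed $b$ would require a lower bound on the cost of addresses,
which Eq.~(\ref{main}) does not provide. Our proofs also use that the colours are independent and that the control
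sequence is observed, and they say nothing about forecasting from the colours alone.

\end{document}
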